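\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dm}{\Delta_{max}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title[A sharp Kakeya maximal estimate in codimension two]
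{A sharp Kakeya maximal estimate for\\ codimension-two planes in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp $L^{3/2}$ bound for the overlap of $\delta$-neighborhoods of $(n-2)$-dimensional unit cubes in $\R^n$, in terms of their maximal density $\Delta$ in convex sets. In particular, a shading of any density $\lambda$ covers at least $c_\eps\delta^\eps\lambda^3\Delta^{-1}$ times their total volume. This strengthens a theorem of Lai, Pang, Sethi and Wang, which requires $\lambda\geq\delta^\eta$. The proof is a direct slicing argument with two three-dimensional inputs: the Wang--Zahl theorem, and the Kakeya maximal theorem from a recent preprint of OpenAI. As a consequence, we obtain the maximal function version of Rogers' problem. We also find the sharp volume bound in codimension three, and an asymptotically sharp one in large codimension.
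\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec:intro}

Fix $1\leq k<n$ and $0<\delta<1$. Following Lai, Pang, Sethi and Wang \cite{LPSW}, we use the name \textit{$(\delta,k)$-flake} for the set of points within distance $\delta$ of a $k$-dimensional unit cube in $\R^n$. We shorten it to \textit{$\delta$-flake} when $k=n-2$ and to \textit{$\delta$-tube} when $k=1$. Families are finite and nonempty, and may have repeated members. The symbol $|\cdot|$ denotes cardinality for families and Lebesgue measure for sets.

A family $\W$ of convex sets has to overlap heavily if too many of its members fit in one convex set. This obstruction is measured by
\[
\Dm(\W)\coloneqq\sup_{V\text{ convex}}\frac1{|V|}\sum_{W\in\W,\ W\subset V}|W|.
\]
A \textit{shading} $Y$ selects a measurable subset $Y(W)$ of each $W\in\W$. Its union and its density are
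\[
U(\W,Y)\coloneqq\bigcup_{\W}Y(W),\qquad
\lambda(\W,Y)\coloneqq\frac{\sum_\W|Y(W)|}{\sum_\W|W|}.
\]
Our main result places no restriction on $\Dm$ or on $\lambda$.

\begin{theorem}[$(n-2)$-plane Kakeya maximal estimate]\label{Thm:Main}
Let $n\geq3$ and $\eps>0$. Every family $\F$ of $\delta$-flakes in $\R^n$ satisfies
\begin{equation}\label{Eq:main}
\Big\|\sum_\F\chi_F\Big\|_{3/2}\leq C_{n,\eps}\,\delta^{-\eps}\Dm(\F)^{1/3}\big(|\F||F|\big)^{2/3}.
\end{equation}
Consequently, for every shading $Y$,
\begin{equation}\label{Eq:main_shading}
|U(\F,Y)|\geq c_{n,\eps}\,\delta^{\eps}\,\frac{\lambda(\F,Y)^3}{\Dm(\F)}\,|\F||F|.
\end{equation}
\end{theorem}

The exponents are optimal. Take about $\delta^{-2}$ tubes in $\R^3$, centered at the origin and with $\delta$-separated directions. Multiply them by $[0,1]^{n-3}$, repeat each $m$ times, and shade the part lying over the ball of radius $\lambda\in[\delta,1]$. Then $\Dm(\F)\sim|\F||F|\sim m$, the density is comparable to $\lambda$, and $|U(\F,Y)|\sim\lambda^3$. Besicovitch's construction shows that the factor $\delta^\eps$ cannot be dropped.

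For comparison, here is the result that Theorem~\ref{Thm:Main} strengthens. The case $n=3$ is due to Wang and Zahl \cite{WZ} (see \cite[Theorem~1.1]{GWZ} for this formulation). The case $n\geq4$ is \cite[Theorem~1.1]{LPSW}.

\begin{theorem}[\cite{WZ,LPSW}]\label{Thm:old}
Given $n\geq3$ and $\eps>0$, there are $\eta,\delta_0>0$ with the following property. If $\delta\leq\delta_0$, then $|U(\F,Y)|\geq\delta^\eps|\F||F|$ for each shaded set of $\delta$-flakes in the unit ball with $\Dm(\F)\leq\delta^{-\eta}$ and $\lambda(\F,Y)\geq\delta^\eta$.
\end{theorem}

For sparse shadings, Theorem~\ref{Thm:old} gives only a factor $\lambda^{p(\eps)}$, with no control of $p(\eps)$ as $\eps\to0$. The difference between the two theorems is the usual one between a Kakeya set estimate and a Kakeya maximal estimate. Theorem~\ref{Thm:Main} also shows that every $\eta<\eps/4$ is admissible in Theorem~\ref{Thm:old}.

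For $f$ on $\R^3$ and $\omega\in S^2$, let $\cK_\delta f(\omega)$ be the supremum of the averages of $|f|$ over cylinders of length $1$, radius $\delta$ and direction $\omega$. By the product construction above, \eqref{Eq:main} in any one dimension implies the Kakeya maximal conjecture in $\R^3$, so that conjecture is a necessary input. It is the main theorem of a recent preprint of OpenAI, which we use as a black box.

\begin{theorem}[\cite{OAI}]\label{Thm:R3_max}
For every $\eps>0$ and $0<\delta<1$, we have $\|\cK_\delta f\|_{L^3(S^2)}\leq C_\eps\delta^{-\eps}\|f\|_{L^3(\R^3)}$.
\end{theorem}

The proof in \cite{OAI} is itself run under a nonconcentration hypothesis on planks (see Section~2 there), so we claim no novelty for Theorem~\ref{Thm:Main} when $n=3$. Our contribution is the passage to higher dimensions. It applies to any bound for $\cK_\delta$, and it allows weights and mixed shapes.

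A \textit{plank of thickness at least $\delta$} is a convex set that contains a box of dimensions $a\times b\times1\times\dots\times1$, with $\delta\leq a\leq b\leq1$, and is contained in the concentric tenfold dilate of that box. Every $\delta$-flake is such a plank. For positive weights $w=(w_W)$, put
\[
\Dm(\W,w)\coloneqq\sup_{V\text{ convex}}\frac1{|V|}\sum_{W\in\W,\ W\subset V}w_W|W|.
\]

\begin{theorem}[Transference from $\R^3$]\label{Thm:transfer}
Let $1<p<\infty$, $p'=p/(p-1)$ and $\alpha\geq0$. Suppose that
\begin{equation}\label{Eq:hyp}
\|\cK_\delta f\|_{L^p(S^2)}\leq C_\eps\delta^{-\alpha-\eps}\|f\|_{L^p(\R^3)}
\end{equation}
for all $\eps>0$, all $0<\delta<1$ and all $f$. Then for all $n\geq3$ and $\eps>0$, every weighted family $(\LL,w)$ of planks of thickness at least $\delta$ in $\R^n$ satisfies
\begin{equation}\label{Eq:transfer}
\Big\|\sum_\LL w_L\chi_L\Big\|_{p'}\leq C_{n,p,\alpha,\eps}\,\delta^{-\alpha-\eps}\Dm(\LL,w)^{1/p}\Big(\sum_\LL w_L|L|\Big)^{1/p'}.
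\end{equation}
The dimensions $a,b$ may vary from plank to plank.
\end{theorem}

The only deep result used to prove Theorem~\ref{Thm:transfer} is the case $n=3$ of Theorem~\ref{Thm:old}. From that case alone, our argument also recovers Theorem~\ref{Thm:old} for all $n$ (Corollary~\ref{Cor:direct}). This answers a question in \cite[Section~1.1]{LPSW}, which asks for a slicing proof that does not pass through the sticky case.

Theorem~\ref{Thm:old} was applied in \cite{LPSW} to a problem of Rogers \cite{Rogers} on sets containing a translate of each member of a curved two-parameter family of $(n-2)$-planes. The best possible maximal estimate was left open in \cite[Section~17.1]{LPSW}. Theorem~\ref{Thm:Rogers} below gives the $L^3$ bound, and no smaller exponent works for all such families.

In higher codimension, a bound on $\Dm$ no longer forces the flakes to be essentially disjoint. The next result measures how much can be lost.

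\begin{theorem}[Higher codimension]\label{Thm:higher}
Let $d=n-k\geq2$. Let $\F$ be a family of $(\delta,k)$-flakes in $\R^n$ with $\Dm(\F)=\Delta$, and let $Y$ be a shading of density $\lambda$.
\begin{enumerate}[label={\rm(\Alph*)}]
\item For every $\eps>0$,
\[
|U(\F,Y)|\geq c_{n,\eps}\,\delta^{d-2+\eps}\lambda^3\Delta^{-1}|\F||F|.
\]
When $d=3$ and $k\geq2$, the exponent $d-2$ is optimal.
\item We also have
\[
|U(\F,Y)|\geq c_n\,\lambda^{(d+2)/2}\big(|\F|/\Delta\big)^{1/2}|F|.
\]
No exponent larger than $1/2$ is valid for all $n$ and $k$, even when $\lambda=1$.
\end{enumerate}
\end{theorem}

Part (A) uses Theorem~\ref{Thm:R3_max}, while Part (B) does not. For tubes in $\R^4$, Part (A) is Wolff's estimate \cite{Wolff}, which is known to be sharp because of the lines on a quadric; see \cite{ZahlSurvey}. Our extremal examples are sticky. They therefore also show that the sticky theorem of Wang and Zakharov for tubes in $\R^4$, described in \cite[Section~1]{LPSW}, does not extend to $2$-planes in $\R^5$.

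\subsection{Overview of the Proof}
We view flakes as thickened graphs of affine maps $A\colon\R^k\to\R^2$. The main task is to show that if $\Dm$ is small, then there is \emph{one} point $x$ at which many of the values $A(x)$ are separated (Theorem~\ref{Thm:fibre}). This statement involves no shading. Once it is known, we slice by the $3$-planes that contain the fibre over $x$, and send that fibre to infinity. Each slice then consists of direction-separated tubes, so \eqref{Eq:hyp} applies however sparse the shading is. The projective map is the one used by Tao \cite{Tao} to compare the Kakeya and Nikodym problems.

To find $x$, suppose that the flakes overlap with multiplicity $\mu$ on a set $E$. We enlarge them to planks in which $E$ is still dense, gaining a factor $\mu$ in volume. This can be repeated any fixed number of times, which forces $\mu$ to be small.

For the enlargement, we restrict the maps to the segment between two points $x,x'$ and apply the Wang--Zahl theorem. It assigns to $A$ a rectangle in $\R^2$, the cross-section of a plank that is filled by $E$ in this slice. The idea of factoring in three-dimensional slices and then growing the flakes comes from \cite[Sections~9--10]{LPSW}. The difficulty, there and here, is that the direction of the rectangle depends on the slice. In \cite{LPSW} it is controlled by the local grains of a sticky extremizer.

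We instead follow a path $x_0,x_1,x_2,x_3$. The rectangle turns by some angle at $x_1$ and by some angle at $x_2$. By symmetry we may assume that the first angle, $\theta$, is the larger. The rectangle of $x_2x_3$, widened by the angle $\theta$, then contains the rectangle of $x_0x_1$ without depending on $x_0$ or $x_1$. An $L^2$ count in the spirit of C\'ordoba \cite{Cordoba} shows that such a rectangle must be larger by a factor $\mu$. On the other hand, the turn at $x_1$ produces a planar hairbrush which fills it.

\subsection{Organization of the paper}
Section~\ref{Sec:notation} fixes notation, and Section~\ref{Sec:geometry} contains three geometric lemmas. Section~\ref{Sec:organize} upgrades estimates for flakes to estimates for planks and to covering statements. Section~\ref{Sec:slicing} finds the separating fibre and is the core of the paper. Section~\ref{Sec:proof} proves Theorems~\ref{Thm:Main} and~\ref{Thm:transfer}, and Section~\ref{Sec:higher} proves Theorem~\ref{Thm:higher}. Applications are in Section~\ref{Sec:applications}. Appendix~\ref{App:prob} proves a sampling lemma.

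\section{Notation and Definitions}\label{Sec:notation}

\subsection{Constants and convex sets}
Implicit constants in $\lesssim$, and constants written $c$ or $C$, may depend on the dimension and on the exponents $p,\alpha,\gamma,\eps$. They never depend on the scale or on the family. Sets are Borel, and the convex sets in a family are compact with nonempty interior.

The quantity $\Dm$ is affine invariant and does not increase on passing to a subfamily. If every member of a family is replaced by a convex superset of at most $C$ times its volume, then $\Dm$ grows by a factor at most $C$. We use these facts without comment.

\subsection{Graph planks}
Through Section~\ref{Sec:proof} we have $n=k+2$, and we write points as $(x,y)\in\R^k\times\R^2$. Let $Q=[0,1]^k$, and let $D\subset\R^2$ be the closed unit disc. A \textit{profile} is a compact convex set $K=-K\subset\R^2$ containing $D$. We write $\|\cdot\|_K$ for the norm with unit ball $K$. For an affine map $A\colon\R^k\to\R^2$, with linear part $\dot A$, define the \textit{graph plank}
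\[
[A,K]\coloneqq\{(x,y):x\in Q,\ y\in A(x)+K\}
\]
and the \textit{graph flake} $[A]\coloneqq[A,D]$. The volume of $[A,K]$ is $|K|$. By symmetry and convexity,
\begin{equation}\label{Eq:contain}
[A,K]\subset[A_0,H]\quad\Longrightarrow\quad K\subset H\ \text{ and }\ (A-A_0)(Q)\subset H.
\end{equation}

We identify a family $\cA$ of affine maps with the family of their graph flakes. A set or a family is \textit{$R$-bounded} if it lies in $Q\times RD$. Thus flakes now have thickness $1$, and $R$ plays the role of $1/\delta$. Since $R$ may always be increased, we assume that it exceeds a large constant. Testing against $Q\times RD$ shows that every $R$-bounded $\cA$ satisfies
\begin{equation}\label{Eq:card}
|\cA|\leq R^2\Dm(\cA).
\end{equation}

\subsection{Rectangles}
For a unit vector $u\in\R^2$ and $a,b>0$, let
\[
P(u;a,b)\coloneqq\{y:|y\cdot u^\perp|\leq a,\ |y\cdot u|\leq b\}.
\]
Let $\angle(u,v)\in[0,\pi/2]$ be the angle between the lines spanned by $u$ and $v$. For $a\leq b$ we have
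\begin{gather}
P(v;a,b)\subset P\big(u;\,a+b\angle(u,v),\,2b\big),\label{Eq:rotate}\\
|P(u;a,b)\cap P(v;a,b)|\lesssim\frac{a^2}{a/b+\angle(u,v)}.\label{Eq:cross}
\end{gather}
We call $P(u;a,b)$ \textit{standard} if $1\leq a\leq b$ are powers of two and the polar angle of $u$ lies in $b^{-1}\Z\cap[0,\pi)$. The direction $u$ is part of the data, even if $a=b$. The double of a standard rectangle is standard, and $CRD$ contains $R^{O(1)}$ standard rectangles. By John's theorem, every profile $K$ lies in a standard rectangle contained in $CK$.

\section{Geometry of graph planks}\label{Sec:geometry}

The first lemma shows that it is enough to test $\Dm$ against graph planks. We state it in any codimension for use in Section~\ref{Sec:higher}.

\begin{lem}\label{Lem:hull}
Let $V\subset Q\times\R^d$ be a compact convex set containing the graph over $Q$ of an affine map $A_0$. Then there is a convex set $H=-H\subset\R^d$ with $|H|\lesssim|V|$ such that $y-A_0(x)\in H$ for all $(x,y)\in V$. If $d=2$ and $[A_0]\subset V\subset Q\times RD$, then $H$ can be taken to be a standard rectangle in $CRD$.
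\end{lem}
\begin{proof}
After a shear, $A_0=0$, so every fibre $V_x$ contains $0$. Let $c$ be the center of $Q$. For $x\in Q$, convexity gives $\frac12V_x\subset\frac12(V_x+V_{2c-x})\subset V_c$. It also gives $V_x\supset\frac12V_c$ for $x\in\frac12(c+Q)$, whence $|V_c|\lesssim|V|$. Take $H=2(V_c-V_c)$, which has volume $\lesssim|V_c|$ by John's theorem. Under the additional hypotheses we have $D\subset H\subset4RD$, and we enlarge $H$ to a standard rectangle.
\end{proof}

The next lemma says that two random points can test containment in a plank, provided that the profile is chosen before the points.

\begin{lem}\label{Lem:two_points}
Let $\cA$ be $R$-bounded, let $A_0\in\cA$, and let $K$ be a profile. Then
\[
\sum_{A\in\cA}\big|\{x\in Q:A(x)-A_0(x)\in K\}\big|^2\lesssim(\log R)\,\Dm(\cA)\,|K|.
\]
\end{lem}
\begin{proof}
Let $r=r(A)=\max\{1,\max_Q\|A-A_0\|_K\}\leq2R$. We claim that the set in the summand has measure $O(1/r)$. We may assume that it is nonempty and that $r\geq2$. Choose a linear functional $\phi$ with $|\phi|\leq1$ on $K$ such that $\psi=\phi\circ(A-A_0)$ has $\max_Q|\psi|=r$. The affine function $\psi$ oscillates by at least $r/2$ on $Q$, so one of its partial derivatives has size at least $r/(2k)$. Hence $|\{x\in Q:|\psi(x)|\leq1\}|\leq4k/r$, which proves the claim.

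If $2^i\leq r(A)<2^{i+1}$, then $[A]\subset[A_0,2^{i+2}K]$. There are $O(4^i\Dm(\cA)|K|)$ such maps, and each contributes $O(4^{-i})$. Sum over $i$.
\end{proof}

For $x,x'\in Q$ and $t\in[0,1]$, write $x_t=(1-t)x+tx'$.

\begin{lem}\label{Lem:segments}
There is $c=c(k)>0$ such that for every $X\subset Q$, the symmetric set
\[
G(X)\coloneqq\big\{(x,x')\in X^2:|\{t\in[0,1]:x_t\in X\}|\geq c|X|^2\big\}
\]
has measure at least $c|X|^3$.
\end{lem}
\begin{proof}
Let $\ell(x,x')=|\{t:x_t\in X\}|$. In polar coordinates about $x\in Q$,
\[
\int_X\ell(x,x')\,dx'=\int_{S^{k-1}}\iint_{0<s<r}\chi_X(x+r\omega)\chi_X(x+s\omega)\,r^{k-2}\,ds\,dr\,d\omega.
\]
On the support we have $r,s\leq\sqrt k$, so $r^{k-2}\gtrsim r^{k-1}s^{k-1}$. The inner double integral is therefore $\gtrsim(\int_0^\infty\chi_X(x+r\omega)r^{k-1}dr)^2$. By Cauchy--Schwarz in $\omega$, the whole expression is at least $2c|X|^2$ for a suitable $c$. Thus $\int_{X^2}\ell\geq2c|X|^3$. Pairs outside $G(X)$ contribute at most $c|X|^3$, and $\ell\leq1$.
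\end{proof}

\section{Organizing convex sets}\label{Sec:organize}

All our estimates in codimension two will be derived from statements of the following form.

\begin{definition}\label{Def:S}
For $1<p<\infty$ and $\gamma>0$, let $S_k(p,\gamma)$ be the following assertion. If $\cA$ is an $R$-bounded family of affine maps $\R^k\to\R^2$ with $\Dm(\cA)\leq(\log R)^2$, and $|E\cap[A]|\geq\lambda>0$ for all $A\in\cA$, then
\[
|\cA|\lesssim R^\gamma\lambda^{-p}|E|.
\]
\end{definition}

When $k=1$, we return to ordinary tubes by the map
\begin{equation}\label{Eq:to_tubes}
(x,y)\longmapsto(x/2,\delta y),\qquad\delta=1/(10R).
\end{equation}
It sends an $R$-bounded flake $[A]$ to a set of volume $\pi\delta^2/2$. This set lies within distance $\delta$ of a segment of length at most $3/5$, parallel to $(1/2,\delta\dot A)$.

\begin{lem}\label{Lem:WZ}
For every $\gamma>0$ there is $p$ such that $S_1(p,\gamma)$ holds.
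\end{lem}
\begin{proof}
Take $\eta$ from Theorem~\ref{Thm:old} with $n=3$ and $\eps=\gamma/2$, and let $p=1+6/\eta$. If $\lambda\leq R^{-\eta/2}$, then \eqref{Eq:card} and $|E|\geq\lambda$ give $|\cA|\leq R^3\leq\lambda^{-p}|E|$.

Otherwise, apply \eqref{Eq:to_tubes} and enlarge each image to a $\delta$-tube in the unit ball. These tubes have $\Dm\lesssim(\log R)^2$, and the image of $E$ has density $\gtrsim R^{-\eta/2}$ in each. Each tube occurs $O((\log R)^2)$ times. After removing repetitions, Theorem~\ref{Thm:old} gives $|E|\gtrsim R^{-\gamma/2}(\log R)^{-2}|\cA|$. This suffices because $\lambda\leq\pi$.
\end{proof}

\subsection{From flakes to planks}
For a finite measure $\nu$ on affine maps, with total mass $\|\nu\|$, put
\[
\Dm(\nu)\coloneqq\sup_{V\text{ convex}}\frac{\pi\,\nu\{A:[A]\subset V\}}{|V|}.
\]
The following is a standard random sampling statement; compare \cite[Lemma~3.7]{GWZ}. Its proof is in Appendix~\ref{App:prob}.

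\begin{lem}\label{Lem:sample}
Let $\nu\neq0$ be a finite measure concentrated on a Borel set $\mathcal S$ of $R$-bounded maps. Then there is a family $\cA$ of elements of $\mathcal S$ with $|\cA|\geq\|\nu\|/\Dm(\nu)$ and $\Dm(\cA)\lesssim\log R$.
\end{lem}

We next replace each plank by an average of flakes.

\begin{lem}\label{Lem:average}
Let $(\LL,w)$ be an $R$-bounded weighted family of graph planks. Then there is a measure $\nu$ on $6R$-bounded maps such that
\begin{gather*}
\sum_\LL w_L\chi_L\leq\int\chi_{[A]}\,d\nu(A),\qquad\|\nu\|\sim\sum_\LL w_L|L|,\\
\Dm(\nu)\lesssim(\log R)\,\Dm(\LL,w).
\end{gather*}
\end{lem}
\begin{proof}
For $L=[A,K]$, consider the random map $A'(x)=A(x)+z_0+(x\cdot e_1)z_1$, where $z_0$ and $z_1$ are independent and uniform in $3K$ and $K$, respectively. Multiply its law by $9w_L|K|/\pi$, and let $\nu$ be the sum of these measures over $L$. If $(x,y)\in L$, then the unit disc about $y-A(x)-(x\cdot e_1)z_1$ lies in $3K$. So $(x,y)\in[A']$ with probability $\pi/(9|K|)$. This proves the first two assertions.

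For the third, by Lemma~\ref{Lem:hull} it suffices to test against a graph plank $[A_0,H]$. For $L=[A,K]$, let $r=\max\{1,\max_{z\in K}\|z\|_H\}\leq R$. If $r>1$, choose a linear functional $\phi$ with $|\phi|\leq1$ on $H$ and $\max_K\phi=r$. The density of $\phi(z_1)$ is concave on $[-r,r]$, so it is at most $1/r$. Thus $z_1$ lies in any given translate of $H$ with probability at most $2/r$. The same bound holds for $z_0$, and it is trivial if $r=1$.

Suppose that $[A']\subset[A_0,H]$. Evaluating at $x=0$ confines $z_0$ to a translate of $H$. Given $z_0$, evaluating at $x=e_1$ does the same for $z_1$. So this event has probability at most $4/r^2$. If it can occur at all, then $(A-A_0)(Q)\subset H+4K$, and so $L\subset[A_0,6rH]$. The contributing planks with $2^i\leq r<2^{i+1}$ therefore have $\sum w_L|L|\lesssim4^i\Dm(\LL,w)|H|$. Summing over $i$ gives
\[
\nu\{A':[A']\subset[A_0,H]\}\lesssim(\log R)\,\Dm(\LL,w)|H|.\qedhere
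\]
\end{proof}

\begin{proposition}\label{Prop:planks}
If $S_k(p,\gamma)$ holds, then every $R$-bounded weighted family of graph planks satisfies
\[
\Big\|\sum_\LL w_L\chi_L\Big\|_{p'}\lesssim R^{\gamma/p}(\log R)\,\Dm(\LL,w)^{1/p}\Big(\sum_\LL w_L|L|\Big)^{1/p'}.
\]
\end{proposition}
\begin{proof}
Take $\nu$ from Lemma~\ref{Lem:average}, and set $g=\int\chi_{[A]}d\nu(A)$ and $\Delta=\Dm(\nu)$. Given $E$ and $\lambda$, apply Lemma~\ref{Lem:sample} to the restriction of $\nu$ to $\mathcal S_\lambda=\{A:|E\cap[A]|\geq\lambda\}$. Together with $S_k(p,\gamma)$, this gives $\nu(\mathcal S_\lambda)\lesssim R^\gamma\Delta\lambda^{-p}|E|$. Hence
\[
\int_Eg\lesssim\int_0^\infty\min\big\{\|\nu\|,R^\gamma\Delta\lambda^{-p}|E|\big\}\,d\lambda\lesssim(R^\gamma\Delta|E|)^{1/p}\|\nu\|^{1/p'}.
\]
With $E=\{g>s\}$, this reads $s^{p'}|\{g>s\}|\lesssim(R^\gamma\Delta)^{p'-1}\|\nu\|$.

Since $g\leq\|\nu\|\lesssim R^2\Delta$, there are $O(\log R)$ relevant dyadic levels above $\Delta$. The set $\{g\leq\Delta\}$ contributes at most $\pi\Delta^{p'-1}\|\nu\|$ to $\int g^{p'}$. Therefore $\|g\|_{p'}\lesssim(\log R)^{1/p'}(R^\gamma\Delta)^{1/p}\|\nu\|^{1/p'}$, and Lemma~\ref{Lem:average} finishes the proof.
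\end{proof}

\subsection{Covering by convex sets}
We use the following variant of the factoring lemma of \cite{WZ,GWZ}. The weights are those in Chv\'atal's analysis of the greedy covering algorithm \cite{Chvatal}.

\begin{lem}\label{Lem:greedy}
Every family $\W$ of convex sets admits weights $w$ and a partition $\W=\bigsqcup_i\W_i$ such that, with $V_i$ the convex hull of the union of $\W_i$,
\[
\sum_\W w_W|W|=\sum_i|V_i|,\qquad\Dm(\W,w)\leq1+\log|\W|.
\]
\end{lem}
\begin{proof}
Among the nonempty subfamilies of the members not yet used, choose $\W_i$ to minimize $|V_i|/|\W_i|$. For $W\in\W_i$, define $w_W$ by $w_W|W|=|V_i|/|\W_i|$. The identity follows. Given a convex set $V$, list the members contained in it as $W_1,\dots,W_m$, in reverse order of selection. When $W_s$ was selected, the subfamily $\{W_1,\dots,W_s\}$ was available. So $w_{W_s}|W_s|\leq|V|/s$, and we sum over $s$.
\end{proof}

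\begin{cor}\label{Cor:cover3}
For every $\gamma>0$ there is $p$ with the following property. Let $k=1$, let $\LL$ be an $R$-bounded family of graph planks, and suppose that $|E\cap L|\geq\lambda|L|$ for all $L\in\LL$. Then the partition from Lemma~\ref{Lem:greedy} satisfies
\[
\sum_i|V_i|\lesssim R^\gamma\lambda^{-p}(1+\log|\LL|)\,|E|.
\]
\end{cor}
\begin{proof}
We have $\lambda\sum_i|V_i|\leq\int_E\sum_\LL w_L\chi_L\leq|E|^{1/p}\|\sum_\LL w_L\chi_L\|_{p'}$. Apply Lemma~\ref{Lem:WZ} and Proposition~\ref{Prop:planks} with $\gamma/2$ in place of $\gamma$, and rearrange.
\end{proof}

\section{A slicing argument without stickiness}\label{Sec:slicing}

\begin{theorem}[Separating fibre]\label{Thm:fibre}
Let $k\geq1$ and $\eps>0$. For every $R$-bounded family $\cA$ of affine maps $\R^k\to\R^2$, there are $x\in Q$ and $\cA'\subset\cA$ such that the points $A(x)$, $A\in\cA'$, are $1$-separated and
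\[
|\cA'|\gtrsim R^{-\eps}\,|\cA|/\Dm(\cA).
\]
\end{theorem}

The proof occupies this section. By Lemma~\ref{Lem:sample}, applied to the counting measure, it suffices to treat families with $\Dm(\cA)\lesssim\log R$. By \eqref{Eq:card}, a single map does the job when $R$ is bounded. So we may consider an arbitrary sequence of such families with $R\to\infty$, and it is enough to achieve $|\cA'|\geq R^{-o(1)}|\cA|$ along it.

We write $s\lessapprox t$ for $s\leq R^{o(1)}t$. The $o(1)$ is uniform over the maps, points and classes that appear below. Both it and the constants may depend on the induction index $j$, which is fixed as $R\to\infty$.

\medskip
\noindent\textbf{Step (i): Fixing the multiplicity.}
Tile $\R^2$ by half-open unit lattice squares. For $x\in Q$ and a power of two $\mu\geq1$, let $E_x$ be the union of the squares $q$ with
\[
\mu\leq|\{A\in\cA:A(x)\in q\}|<2\mu.
\]
By \eqref{Eq:card} and pigeonholing, we can fix $\mu$ so that
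\begin{equation}\label{Eq:mu}
\sum_{A\in\cA}|\{x\in Q:A(x)\in E_x\}|\gtrapprox|\cA|.
\end{equation}
Put $N=|\cA|/\mu$, so that $|E_x|\leq N$ for every $x$. If $K$ is a profile, then a lattice square that meets $y+K$ lies in $y+3K$. Hence
\begin{equation}\label{Eq:count}
\big|\{A\in\cA:A(x)\in E_x\cap(y+K)\}\big|\leq2\mu\,|E_x\cap(y+3K)|\leq18\mu|K|.
\end{equation}

We will prove the following by induction on $j$.

\begin{proposition}\label{Prop:grow}
For each fixed $j\geq0$ there is $\cA_j\subset\cA$ with $|\cA_j|\gtrapprox|\cA|$ such that each $A\in\cA_j$ has a profile $K_A\subset C_jRD$ and a set $X_A\subset Q$ satisfying
\begin{enumerate}[label={\rm(\alph*)}]
\item $|K_A|\gtrapprox\mu^j$ and $|X_A|\gtrapprox1$;
\item $A(x)\in E_x$ and $|E_x\cap(A(x)+K_A)|\gtrapprox|K_A|$ for all $x\in X_A$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:fibre} assuming Proposition~\ref{Prop:grow}]
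We have $\mu^j\lessapprox R^2$ for every fixed $j$, so $\mu\lessapprox1$. By \eqref{Eq:mu}, there is an $x$ at which $\gtrapprox|\cA|$ of the values $A(x)$ lie in $E_x$. These values occupy $\gtrapprox|\cA|$ squares. Keep the most popular of the four classes of squares modulo $2\Z^2$, and take one map for each occupied square in that class.
\end{proof}

For $j=0$, take $K_A=2D$ and $X_A=\{x:A(x)\in E_x\}$, and keep those $A$ for which $|X_A|$ is at least half its average. The required bounds follow from \eqref{Eq:mu}. In Steps (ii)--(v) we assume Proposition~\ref{Prop:grow} for $j$ and prove it for $j+1$.

\medskip
\noindent\textbf{Step (ii): Covering in each slice.}
For $e=(x,x')\in Q^2$, let
\[
\cA^e\coloneqq\{A\in\cA_j:e\in G(X_A)\}.
\]
Lemma~\ref{Lem:segments} gives
\begin{equation}\label{Eq:edges}
\int_{Q^2}|\cA^e|\,de\gtrapprox|\cA|.
\end{equation}

Fix $e$ with $\cA^e\neq\varnothing$. Each $A\in\cA^e$ defines a $CR$-bounded graph plank in $[0,1]\times\R^2$, with map $t\mapsto A(x_t)$ and profile $K_A$. The set $\{(t,y):0\leq t\leq1,\ y\in E_{x_t}\}$ has volume at most $N$. By (a), (b) and the definition of $G(X_A)$, it has density $\gtrapprox1$ in each of these planks. The partition in Corollary~\ref{Cor:cover3} does not depend on $\gamma$, so it satisfies $\sum_i|V_i|\lessapprox N$.

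Apply Lemma~\ref{Lem:hull} to each $V_i$, double the resulting rectangle, and use \eqref{Eq:contain}. We obtain a partition of $\cA^e$ into \textit{$e$-classes} $\cC$, each with a standard rectangle $P_\cC\subset CRD$, such that
\begin{gather}
K_A\subset P_\cC,\quad A(x)-A'(x)\in P_\cC,\quad A(x')-A'(x')\in P_\cC\qquad(A,A'\in\cC),\label{Eq:class}\\
\sum_\cC|P_\cC|\lessapprox N.\label{Eq:class_area}
\end{gather}
These requirements are Borel in $e$ and are unchanged when $x$ and $x'$ are interchanged. There are finitely many candidates for the partition and its rectangles. We take the first admissible one in a fixed list, so that our choice is Borel and symmetric in $x,x'$.

Call a class \textit{heavy} if $|\cC|\geq\kappa\mu|P_\cC|$. By \eqref{Eq:class_area}, for each $e$ the other classes contain $\lessapprox\kappa|\cA|$ maps in total. So we can choose $\kappa\gtrapprox1$ such that the heavy classes account for half of the integral in \eqref{Eq:edges}. Next we pigeonhole the dimensions of the rectangles. For suitable $1\leq a\leq b\lesssim R$, call a class \textit{selected} if it is heavy and $P_\cC=P(u_\cC;a,b)$ for some $u_\cC$. Then the symmetric sets
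\[
G_A\coloneqq\{e\in Q^2:A\text{ belongs to a selected $e$-class}\}
\]
satisfy $\sum_A|G_A|\gtrapprox|\cA|$. We record that
\begin{equation}\label{Eq:selected}
\begin{gathered}
ab\gtrapprox\mu^j,\qquad|\cC|\gtrapprox\mu ab\ \text{ for every selected class }\cC,\\
\text{and for each $e$ there are }\lessapprox N/(ab)\text{ selected $e$-classes.}
\end{gathered}
\end{equation}
The first bound follows from $K_A\subset P_\cC$, and the last from \eqref{Eq:class_area}. For $e\in G_A$, write $u_A(e)=u_\cC$, where $\cC$ is the $e$-class of $A$.

\medskip
\noindent\textbf{Step (iii): Paths of length three.}
Regard a symmetric set $G\subset Q^2$ as a graph on $Q$. The edges with an endpoint of degree less than $|G|/4$ have measure at most $|G|/2$. Extending the remaining edges at both ends shows that the paths $(x_0,x_1,x_2,x_3)$ in $G$ have measure at least $|G|^3/32$. By convexity, the tuples $(A,x_0,x_1,x_2,x_3)$ with all three edges in $G_A$ have measure $\gtrapprox|\cA|$. Here and below we use counting measure in $A$.

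To such a tuple attach the numbers
\[
\theta_i\coloneqq\frac ab+\angle\big(u_A(x_{i-1},x_i),u_A(x_i,x_{i+1})\big)\in[a/b,3],\qquad i=1,2.
\]
Reversing the path interchanges $\theta_1$ and $\theta_2$. So at least half of the tuples have $\theta_2\leq\theta_1$, and for some dyadic $\theta$ the tuples with
\begin{equation}\label{Eq:angles}
\theta_2\leq\theta_1,\qquad\theta\leq\theta_1<2\theta
\end{equation}
have measure $\gtrapprox|\cA|$. By Fubini's theorem, we can fix $x_2$ and $x_3$ so that the set $\Gamma$ of triples $(A,x_0,x_1)$ completing them to such a tuple has $|\Gamma|\gtrapprox|\cA|$.

For each $A$ that occurs in $\Gamma$, define
\[
P_A\coloneqq P\big(u_A(x_2,x_3);\,8\theta b,\,2b\big).
\]
This rectangle does not depend on $x_0$ or $x_1$, and its area $64\theta b^2$ does not depend on $A$. Since $a<2\theta b$, it is a profile, and \eqref{Eq:rotate} gives
\begin{equation}\label{Eq:inside}
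P(v;a,b)\subset P_A\quad\text{whenever }\angle\big(v,u_A(x_2,x_3)\big)\leq6\theta.
\end{equation}
Also, by \eqref{Eq:angles},
\begin{equation}\label{Eq:four}
\angle\big(u_A(x_0,x_1),u_A(x_2,x_3)\big)\leq4\theta\quad\text{for }(A,x_0,x_1)\in\Gamma.
\end{equation}
The new profile of $A$ will be $6P_A\subset CRD$.

\medskip
\noindent\textbf{Step (iv): The area grows.}
Choose $A$ whose section $\{(x_0,x_1):(A,x_0,x_1)\in\Gamma\}$ has measure $\gtrapprox1$. For $(x_0,x_1)$ in this section, let $\cC$ be the $(x_0,x_1)$-class of $A$. By \eqref{Eq:inside} and \eqref{Eq:four}, we have $P_\cC\subset P_A$. So by \eqref{Eq:class} and \eqref{Eq:selected}, there are $\gtrapprox\mu ab$ maps $A'$ for which $A'-A$ sends both $x_0$ and $x_1$ into $P_A$. Integrating over the section and applying Lemma~\ref{Lem:two_points}, we get
\begin{equation}\label{Eq:growth}
\mu^{j+1}\lessapprox\mu ab\lessapprox\sum_{A'\in\cA}\big|\{x\in Q:A'(x)-A(x)\in P_A\}\big|^2\lessapprox\theta b^2.
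\end{equation}

\medskip
\noindent\textbf{Step (v): The larger rectangle is filled.}
For $(A,x_0,x_1)\in\Gamma$, let $\cC$ again be the $(x_0,x_1)$-class of $A$, and let
\[
\cC^\Gamma\coloneqq\{A'\in\cC:(A',x_0,x_1)\in\Gamma\}.
\]
By the last assertion of \eqref{Eq:selected}, the triples with $|\cC^\Gamma|<\kappa'\mu ab$ have measure $\lessapprox\kappa'|\cA|$. Choose $\kappa'\gtrapprox1$ so that the set $\Gamma'$ of the remaining triples has $|\Gamma'|\geq|\Gamma|/2$.

Fix $(A,x_0,x_1)\in\Gamma'$, and let $\cC'$ range over the $(x_1,x_2)$-classes that meet $\cC^\Gamma$. These classes cover $\cC^\Gamma$. By the definition of $\Gamma$, applied to a member of $\cC'\cap\cC^\Gamma$, each of them is selected and satisfies
\begin{equation}\label{Eq:turn}
\theta\leq a/b+\angle(u_\cC,u_{\cC'})<2\theta.
\end{equation}
Every $A''\in\cC'$ has $x_1\in X_{A''}$, so $A''(x_1)\in E_{x_1}$. By \eqref{Eq:class}, the values at $x_1$ of the members of $\cC\cap\cC'$ lie in a translate of the profile $P_\cC\cap P_{\cC'}$. Hence \eqref{Eq:count}, \eqref{Eq:cross} and \eqref{Eq:turn} give
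\[
|\cC\cap\cC'|\lesssim\mu a^2/\theta.
\]
As $|\cC^\Gamma|\gtrapprox\mu ab$, there are $\gtrapprox\theta b/a$ classes $\cC'$. They are disjoint and each has $\gtrapprox\mu ab$ members, so together they contain $\gtrapprox\mu\theta b^2$ maps.

Let $A''\in\cC'$ be one of these maps. Comparing both $A$ and $A''$ with a member of $\cC\cap\cC'$, we find
\[
A''(x_1)\in A(x_1)+P_\cC+P_{\cC'}\subset A(x_1)+2P_A,
\]
where the inclusion follows from \eqref{Eq:inside}, \eqref{Eq:four} and \eqref{Eq:turn}. The first inequality in \eqref{Eq:count} now yields
\begin{equation}\label{Eq:filled}
|E_{x_1}\cap(A(x_1)+6P_A)|\gtrapprox\theta b^2\sim|6P_A|.
\end{equation}

For each $A$, let $X_A'$ be the set of $x_1$ such that $(A,x_0,x_1)\in\Gamma'$ for a set of $x_0$ of positive measure. Then $\sum_A|X_A'|\geq|\Gamma'|\gtrapprox|\cA|$. Let $\cA_{j+1}$ consist of those $A$ with $|X_A'|\geq|\Gamma'|/(2|\cA|)$, so that $|\cA_{j+1}|\geq|\Gamma'|/2$. Give these maps the profiles $6P_A$ and the sets $X_A'\subset X_A$. Property (a) for $j+1$ follows from \eqref{Eq:growth}, and property (b) from \eqref{Eq:filled}. This proves Proposition~\ref{Prop:grow}, and with it Theorem~\ref{Thm:fibre}.\qed

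\section{Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:transfer}}\label{Sec:proof}

\subsection{Slicing through the separating fibre}

\begin{proposition}\label{Prop:pencil}
Let $1<p<\infty$ and $\gamma>0$. Suppose that
\begin{equation}\label{Eq:slopes}
\sum_{B\in\cB}|E\cap[B]|\lesssim(R^\gamma|E|)^{1/p}|\cB|^{1/p'}
\end{equation}
for every $E\subset\R^3$ and every $R$-bounded family $\cB$ of affine maps $\R\to\R^2$ with $1$-separated slopes. Then $S_k(p,\gamma+\eps)$ holds for all $k\geq1$ and $\eps>0$.
\end{proposition}
\begin{proof}
Let $\cA$, $E$ and $\lambda$ be as in Definition~\ref{Def:S}. We may assume that $E\subset Q\times\R^2$. We want a separating fibre away from $Q$, so consider the maps $\tilde A(x)=A(x+2e_1)$. If $M$ is affine and $M(Q)$ lies in a profile $H$, then $M(Q\pm2e_1)\subset5H$. It follows that the maps $\tilde A$ are $6R$-bounded, and that $[\tilde A]\subset[\tilde A_0,H]$ implies $[A]\subset[A_0,6H]$. By Lemma~\ref{Lem:hull}, the translated family has $\Dm\lesssim(\log R)^2$. Theorem~\ref{Thm:fibre} now gives $x_*\in Q+2e_1$ and $\cA'\subset\cA$, with $|\cA'|\gtrsim R^{-\eps}|\cA|$, such that the points $A(x_*)$, $A\in\cA'$, are $1$-separated.

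Each $x\in Q$ can be written uniquely as $x=x_*-s(1,\xi)$, with $1\leq s\leq3$ and $\xi\in[-1,1]^{k-1}$. (There is no variable $\xi$ when $k=1$.) The map
\[
\Phi(x,y)\coloneqq(\xi,\,1/s,\,y/s)
\]
is injective on $Q\times\R^2$, with Jacobian comparable to $1$. We have
\[
A(x)/s=B_{A,\xi}(1/s),\qquad\text{where }B_{A,\xi}(t)\coloneqq tA(x_*)-\dot A(1,\xi).
\]
So the slice of $\Phi([A])$ at $\xi$ is contained in $[B_{A,\xi}]$. For each $\xi$, the maps $B_{A,\xi}$ with $A\in\cA'$ are $CR$-bounded, and their slopes $A(x_*)$ are $1$-separated. Let $E^\xi$ be the slice of $\Phi(E)$ at $\xi$. By \eqref{Eq:slopes} and H\"older's inequality,
\[
\lambda|\cA'|\lesssim\int_{[-1,1]^{k-1}}\sum_{A\in\cA'}|E^\xi\cap[B_{A,\xi}]|\,d\xi\lesssim(R^\gamma|E|)^{1/p}|\cA'|^{1/p'}.
\]
Thus $|\cA'|\lesssim R^\gamma\lambda^{-p}|E|$, as required.
\end{proof}

\subsection{The end of the proof}

\begin{lem}\label{Lem:charts}
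If $S_k(p,\gamma)$ holds for every $\gamma>p\alpha$, then \eqref{Eq:transfer} holds in $\R^{k+2}$ for every $\eps>0$.
\end{lem}
\begin{proof}
For each plank $L$, fix a box as in the definition, and let $\Pi_L$ be the $k$-plane through its center parallel to its $k$ unit sides. By the Cauchy--Binet formula, $\Pi_L$ is the graph of an affine map $A$, with $\|\dot A\|\lesssim1$, over one of the coordinate $k$-planes. Group the planks according to this coordinate plane and to the unit lattice cube containing the center. Each point of $\R^n$ meets planks from $O(1)$ groups. After raising \eqref{Eq:transfer} to the power $p'$, it therefore suffices to treat one group, which we translate to the origin.

The linear map $(x,y)\mapsto y-\dot Ax$ annihilates the directions of $\Pi_L$. On their orthogonal complement, its singular values lie in $[1,C]$. It follows that
\[
L\subset\{(x,y):x\in[-C,C]^k,\ y\in A(x)+K\}
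\]
for a symmetric convex set $K$ with $\delta D\subset K\subset CD$ and $|K|\lesssim|L|$. Replace $L$ by this larger set, map $[-C,C]^k$ onto $Q$, and dilate $y$ by $1/\delta$. We obtain $R$-bounded graph planks with $R\sim1/\delta$. Both sides of \eqref{Eq:transfer} scale in the same way, so Proposition~\ref{Prop:planks} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:transfer}]
By Proposition~\ref{Prop:pencil} and Lemma~\ref{Lem:charts}, it suffices to verify \eqref{Eq:slopes} for every $\gamma>p\alpha$. Apply the map \eqref{Eq:to_tubes}, and let $E'$ be the image of $E$. The images of the flakes $[B]$ have $c\delta$-separated directions $\omega_B\in S^2$. If $|\omega-\omega_B|\leq\delta$, then the image of $[B]$ lies in a cylinder of length $1$, radius $2\delta$ and direction $\omega$. For these $\omega$ we thus have $\cK_{2\delta}\chi_{E'}(\omega)\gtrsim|E\cap[B]|$. By \eqref{Eq:hyp},
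\[
\delta^2\sum_{B\in\cB}|E\cap[B]|^p\lesssim\|\cK_{2\delta}\chi_{E'}\|_p^p\lesssim\delta^{-\gamma}|E'|\sim R^\gamma\delta^2|E|.
\]
H\"older's inequality gives \eqref{Eq:slopes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Theorems~\ref{Thm:R3_max} and~\ref{Thm:transfer}, with $p=3$ and $\alpha=0$, give \eqref{Eq:main}. For \eqref{Eq:main_shading}, insert \eqref{Eq:main}, with $\eps/3$ in place of $\eps$, into
\[
\lambda(\F,Y)|\F||F|\leq\int_{U(\F,Y)}\sum_\F\chi_F\leq|U(\F,Y)|^{1/3}\Big\|\sum_\F\chi_F\Big\|_{3/2}.\qedhere
\]
\end{proof}

The next statement is what the argument gives without Theorem~\ref{Thm:R3_max}. It contains Theorem~\ref{Thm:old} and the plank estimate \cite[Theorem~17.3]{LPSW}.

\begin{cor}\label{Cor:direct}
For every $\eps>0$ there is $p$, independent of $n$, such that every shaded family of planks of thickness at least $\delta$ in $\R^n$ satisfies
\[
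|U(\LL,Y)|\gtrsim\delta^\eps\lambda(\LL,Y)^p\,\Dm(\LL)^{-1}\sum_\LL|L|.
\]
\end{cor}
\begin{proof}
Let $\cB$ have $1$-separated slopes. If $[B]\subset[B_0,H]$, then $\dot B\in\dot B_0+2H$, and this leaves $O(|H|)$ choices of $B$. So $\Dm(\cB)\lesssim1$ by Lemma~\ref{Lem:hull}. Lemma~\ref{Lem:WZ}, Proposition~\ref{Prop:planks} and H\"older's inequality then give \eqref{Eq:slopes} with $\gamma=\eps/2$ and some $p=p(\eps)$. By Proposition~\ref{Prop:pencil} and Lemma~\ref{Lem:charts}, \eqref{Eq:transfer} holds with $\alpha=\eps/(2p)$. Conclude with H\"older's inequality as above.
\end{proof}

\section{Higher codimension}\label{Sec:higher}

In this section we prove Theorem~\ref{Thm:higher}. Recall that $d=n-k$, so that $|F|\sim\delta^d$.

\subsection{The estimate in Part (A)}
It suffices to show that for every set $E$,
\begin{equation}\label{Eq:A}
\sum_\F|E\cap F|\lesssim\big(\delta^{2-d-\eps}\Delta|E|\big)^{1/3}\big(|\F||F|\big)^{2/3}.
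\end{equation}
Group the flakes as in Lemma~\ref{Lem:charts}. By bounded overlap and H\"older's inequality, we need only treat one group. Each of its flakes lies in a set
\[
\tilde F=\{(x,y)\in[-C,C]^k\times\R^d:|y-A(x)|\leq C\delta\}\subset B(0,C').
\]
Let $\pi_*$ be the projection that forgets the last $d-2$ coordinates of $y$. After rescaling, the sets $\pi_*\tilde F$ are graph flakes in codimension two. If $\pi_*\tilde F\subset V$, then $F\subset V\times[-C',C']^{d-2}$. So the projected family has $\Dm\lesssim\delta^{2-d}\Delta$, and its total volume is $\sim\delta^{2-d}|\F||F|$.

Let $f(z)=\min\{1,\delta^{2-d}|E\cap\pi_*^{-1}(z)|\}$, with $(d-2)$-dimensional measure on the fibres. Then $|E\cap F|\lesssim\delta^{d-2}\int_{\pi_*\tilde F}f$ and $\|f\|_3^3\leq\|f\|_1\leq\delta^{2-d}|E|$. We showed in Section~\ref{Sec:proof} that $S_k(3,\gamma)$ holds for all $\gamma>0$. H\"older's inequality and Proposition~\ref{Prop:planks} therefore bound the left side of \eqref{Eq:A} by a constant times
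\[
\delta^{d-2}\,(\delta^{2-d}|E|)^{1/3}\,\delta^{-\eps/3}(\delta^{2-d}\Delta)^{1/3}\,(\delta^{2-d}|\F||F|)^{2/3},
\]
which equals the right side.\qed

\subsection{The estimate in Part (B)}
We pass from a multilinear estimate to a linear one, in the tradition of \cite{BG,ZahlLines}. We need the following case of Zhang's multilinear $k_j$-plane theorem \cite[Theorem~1.5]{Zhang}. If $\mathcal H$ is a family of affine $k$-planes and $\mathcal L$ is a family of lines in $\R^{k+d}$, then
\begin{equation}\label{Eq:Zhang}
\int_{\R^n}\Big(\sum_{H,\ell_1,\dots,\ell_d}|H\wedge\ell_1\wedge\dots\wedge\ell_d|\Big)^{1/d}dz\lesssim\delta^n|\mathcal H|^{1/d}|\mathcal L|.
\end{equation}
The sum is over those $H\in\mathcal H$ and $\ell_i\in\mathcal L$ that pass within distance $\delta$ of $z$. The wedge is the volume spanned by an orthonormal basis for the direction of $H$ and unit vectors along the $\ell_i$.

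Attach $n$ unit vectors $v_1(F),\dots,v_n(F)$ to each flake $F$. The first $k$ are parallel to the edges of its cube. The others are the normalizations of $v_1+\delta\mathbf n_i$, where $\mathbf n_1,\dots,\mathbf n_d$ is an orthonormal basis of the normal space. Then
\begin{equation}\label{Eq:span}
F-F\subset C\sum_{j=1}^n[-v_j(F),v_j(F)].
\end{equation}
For each $j$, the flake $F$ is covered by the $\delta$-neighborhoods of $O(\delta^{1-k})$ lines parallel to $v_j(F)$. Let $\mathcal L$ consist of all these lines, and let $\mathcal H$ consist of the $k$-planes of the flakes.

Suppose that $z$ lies in $\mu(z)\geq1$ flakes, and fix one of them, $F_0$. Let $\pi_0$ be the orthogonal projection onto its normal space, which we identify with $\R^d$. Put $m=2dn-1$. Let $\zeta_1,\dots,\zeta_{m+1}$ be independent copies of $\pi_0v_j(F)$, where $F\ni z$ and $j$ are chosen uniformly, and let $Z=\sum_{i\leq m}[-\zeta_i,\zeta_i]$.

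Among any $m+1$ vectors in $\R^d$, choose a basis of their span with maximal volume. By Cramer's rule, each of the other vectors is a combination of this basis with coefficients in $[-1,1]$. By symmetry, $\zeta_{m+1}\notin Z$ has probability at most $d/(m+1)=1/(2n)$. By Markov's inequality, with probability at least $1/3$ the conditional probability of this event given $\zeta_1,\dots,\zeta_m$ is at most $3/(4n)$.

In that case, at least $\mu(z)/4$ flakes through $z$ have all $n$ projected vectors in $Z$. By \eqref{Eq:span}, these flakes lie in the convex set $\{z+v:|v|\leq C,\ \pi_0v\in CZ\}$, whose volume is $O(|Z|)$. Hence $|Z|\gtrsim\mu(z)\delta^d/\Delta$. The volume of the zonotope $Z$ is $2^d\sum_{i_1<\dots<i_d\leq m}|\det(\zeta_{i_1},\dots,\zeta_{i_d})|$, so
\[
\E|\det(\zeta_1,\dots,\zeta_d)|\gtrsim\mu(z)\delta^d/\Delta.
\]
Summing over $F_0$, we see that the inner sum in \eqref{Eq:Zhang} is $\gtrsim\mu(z)^{d+2}\delta^d/\Delta$. Since $|\mathcal L|\lesssim\delta^{1-k}|\F|$, we obtain
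\[
\int\Big(\sum_\F\chi_F\Big)^{(d+2)/d}\lesssim(\Delta|\F|)^{1/d}\,|\F||F|.
\]
H\"older's inequality on $U(\F,Y)$ gives the estimate in Part (B).\qed

\subsection{Sharpness}
The examples come from spaces of matrices whose rank is smaller than their noncommutative rank. Fortin and Reutenauer \cite{FR} showed that the ratio of the two ranks is at most $2$. Derksen and Makam \cite{DM} used the spaces below to show that this is optimal. The determinant inequality that we need is the familiar one for doubly stochastic operators \cite{Gurvits}.

Fix $m\geq1$, and let $e_0,\dots,e_{2m}$ be the standard basis of $\R^{2m+1}$. The exterior powers $\Lambda^m$ and $\Lambda^{m+1}$ of this space both have dimension $d=\binom{2m+1}m$. Let $k=2m$, and for $\omega\in\Lambda^m$ put
\[
B_i\omega=e_i\wedge\omega,\qquad A_\omega(x)=\Big(e_0+\sum_{i=1}^kx_ie_i\Big)\wedge\omega.
\]
Let $\omega$ range over the points of $\delta\Z^d$ in the unit ball, and consider the sets
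\[
F_\omega=\{(x,y)\in Q\times\Lambda^{m+1}:|y-A_\omega(x)|\leq\delta\}.
\]

\begin{lem}\label{Lem:example}
The family $\{F_\omega\}$ has $\Dm\lesssim1$.
\end{lem}
\begin{proof}
Let $V\subset Q\times\Lambda^{m+1}$ be a compact convex set containing some $F_{\omega_0}$. By Lemma~\ref{Lem:hull} and John's theorem, there is an ellipsoid $H=\{y:\langle My,y\rangle\leq1\}$ with $|H|\lesssim|V|$ such that $y-A_{\omega_0}(x)\in H$ on $V$. It contains the ball of radius $\delta$. If $F_\omega\subset V$, then evaluating at $0$ and at the basis vectors of $\R^k$ shows that $B_i(\omega-\omega_0)\in2H$ for all $i$. The ball of radius $\delta$ about $\omega-\omega_0$ therefore lies in
\[
\{\omega':\langle M'\omega',\omega'\rangle\leq18\},\qquad M'\coloneqq\frac1{m+1}\sum_{i=0}^{2m}B_i^*MB_i.
\]
So there are $O(\delta^{-d}(\det M')^{-1/2})$ such $\omega$. It remains to show that $\det M'\geq\det M$.

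Checking on the standard bases gives $\sum_iB_i^*B_i=(m+1)I$ and $\sum_iB_iB_i^*=(m+1)I$. Let $(f_l)$ and $(g_j)$ be orthonormal eigenbases of $M$ and $M'$, with eigenvalues $h_l$ and $h_j'$. Then $h_j'=\sum_lc_{jl}h_l$, where $c_{jl}=\frac1{m+1}\sum_i\langle B_ig_j,f_l\rangle^2$. The two identities say that $(c_{jl})$ is doubly stochastic. By concavity of the logarithm, $\sum_j\log h_j'\geq\sum_l\log h_l$.
\end{proof}

Shrink $\R^{k+d}$ by a constant factor, and enlarge each $F_\omega$ to a $(\delta,k)$-flake about the same $k$-plane. The resulting family $\F$ has $|\F|\sim\delta^{-d}$ and $\Dm(\F)\sim1$. For every $x\in\R^k$, the linear map $\omega\mapsto A_\omega(x)$ has rank
\[
r=\binom{2m}m=\frac{m+1}{2m+1}\,d.
\]
So each fibre of the union of $\F$ is a bounded set within $O(\delta)$ of an $r$-dimensional subspace, and
\[
\Big|\bigcup_\F F\Big|\lesssim\delta^{d-r}\sim|\F|^{\frac{m+1}{2m+1}}|F|.
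\]
Taking $m$ large proves the optimality claim in Part (B). For $m=1$ we have $k=2$ and $d=3$, and the union has volume $O(\delta)$, whereas $|\F||F|\sim1$. Multiplying by a unit cube does not change $\Dm$, since it commutes with taking convex hulls. This proves the optimality claim in Part (A) for every $k\geq2$, and completes the proof of Theorem~\ref{Thm:higher}.

\begin{rem}
For $\delta\leq\rho\leq1$, rounding $\omega$ to $\rho\Z^d$ groups these flakes into about $\rho^{-d}$ flakes of thickness $O(\rho)$. Up to constants, the latter form the same example at scale $\rho$. So the examples satisfy the convex Wolff axioms at every scale, that is, they are sticky.
\end{rem}

\section{Applications}\label{Sec:applications}

Both applications use \eqref{Eq:transfer} with $p=3$ and $\alpha=0$, and hence Theorem~\ref{Thm:R3_max}.

\subsection{The maximal function in Rogers' problem}
For $\Sigma\in\Gr(n,n-2)$, let $\pi_\Sigma$ be the orthogonal projection onto $\Sigma$. Let $M_\delta f(\Sigma)$ be the supremum of the averages of $|f|$ over $\delta$-flakes parallel to $\Sigma$. We consider finite Borel measures $\sigma$ on $\Gr(n,n-2)$ such that
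\begin{equation}\label{Eq:curved}
\sigma\{\Sigma:|\pi_\Sigma u_1|\leq a,\ |\pi_\Sigma u_2|\leq b\}\leq C_\sigma ab
\end{equation}
for all orthonormal $u_1,u_2$ and all $0<a\leq b$. Surface measure on a two-dimensional manifold that is curved in the sense of Rogers has this property; see the proof of \cite[Lemma~17.1]{LPSW}. We do not assume any smoothness.

\begin{theorem}\label{Thm:Rogers}
If $\sigma$ satisfies \eqref{Eq:curved}, then for every $\eps>0$,
\[
\|M_\delta f\|_{L^3(\sigma)}\leq C_{\sigma,\eps}\,\delta^{-\eps}\|f\|_{L^3(\R^n)}.
\]
\end{theorem}
\begin{proof}
Let $E$ have finite measure. Partition the Grassmannian into finitely many Borel cells of diameter at most $\delta$ in the metric $\|\pi_\Sigma-\pi_{\Sigma'}\|$. Let $\Theta_i$ be the cells of positive measure that meet $\{M_\delta\chi_E>\lambda\}$. For each $i$, choose a flake $F_i$ with direction in $\Theta_i$ and $|E\cap F_i|>\lambda|F_i|$. Give it the weight $w_i=\sigma(\Theta_i)/|F_i|$.

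Let $V$ be a convex set whose John ellipsoid has axes $a_1\leq\dots\leq a_n$ in directions $u_1,\dots,u_n$. If $F_i\subset V$, then $a_1\gtrsim\delta$ and $a_3\gtrsim1$. Moreover, every $\Sigma\in\Theta_i$ then has $|\pi_\Sigma u_1|\lesssim a_1$ and $|\pi_\Sigma u_2|\lesssim a_2$. By \eqref{Eq:curved},
\[
\sum_{F_i\subset V}w_i|F_i|\lesssim a_1a_2\lesssim|V|.
\]
Writing $m=\sum_i\sigma(\Theta_i)$, we deduce from \eqref{Eq:transfer} that
\[
\lambda m\leq\int_E\sum_iw_i\chi_{F_i}\lesssim\delta^{-\eps}|E|^{1/3}m^{2/3}.
\]
So $M_\delta$ is of restricted weak type $(3,3)$ with constant $O(\delta^{-\eps})$. Interpolation with the $L^\infty$ bound gives strong type $(q,q)$ for every $q>3$, with constant $O_q(\delta^{-\eps})$. Finally, interpolate with the trivial $L^1$ bound $O(\delta^{-2})$, taking $q$ close to $3$.
\end{proof}

The exponent $3$ cannot be lowered within this class of measures. The image of surface measure on $S^2$ under $\omega\mapsto\R\omega\times\R^{n-3}$ satisfies \eqref{Eq:curved}. If $f$ is the indicator of $B^3(0,\delta)\times[0,1]^{n-3}$, then $M_\delta f\gtrsim\delta$ on the support of this measure, while $\|f\|_p\sim\delta^{3/p}$.

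\subsection{Unions of arbitrary planks}
The last result has no nonconcentration hypothesis.

\begin{theorem}\label{Thm:cover}
Let $\LL$ be a family of planks of thickness at least $\delta$ in $\R^n$, and suppose that $|E\cap L|\geq\lambda|L|$ for all $L\in\LL$. Then there are convex sets $V_i$ such that each plank lies in one of them and, for every $\eps>0$,
\[
\sum_i|V_i|\leq C_{n,\eps}\,\delta^{-\eps}(1+\log|\LL|)\,\lambda^{-3}|E|.
\]
\end{theorem}
\begin{proof}
Take $V_i$ and $w$ from Lemma~\ref{Lem:greedy}, and let $m=\sum_i|V_i|$. By \eqref{Eq:transfer},
\[
\lambda m\leq\int_E\sum_\LL w_L\chi_L\lesssim\delta^{-\eps/3}(1+\log|\LL|)^{1/3}|E|^{1/3}m^{2/3}.\qedhere
\]
\end{proof}

In particular, take $E$ to be the union of $\LL$. Up to a factor $C_{n,\eps}\delta^{-\eps}(1+\log|\LL|)$, its volume equals the least total volume of a collection of convex sets such that each plank lies in one of them.

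\appendix

\section{A probability lemma}\label{App:prob}

\begin{proof}[Proof of Lemma~\ref{Lem:sample}]
Normalize $\nu$ so that $\Dm(\nu)=1$. If $\|\nu\|\leq1$, take a single map. Otherwise, let $\cA$ consist of $\lceil\|\nu\|\rceil\leq2\|\nu\|$ independent samples from $\nu/\|\nu\|$.

Call $[A_0,H]$ a \textit{test plank} if $A_0$ has integer coefficients of size $O(R)$ and $H$ is a standard rectangle in $CRD$. There are $R^{O(1)}$ test planks. Every convex hull of $R$-bounded graph flakes lies in a test plank of comparable volume. To see this, apply Lemma~\ref{Lem:hull}, round the coefficients of $A_0$, and dilate $H$ by a fixed power of two.

The number $Z$ of samples whose flakes lie in a test plank $V$ is binomial, with mean at most $|V|$. Hence $\E\,2^Z\leq e^{|V|}$. Since $|V|\geq1$, for large $C_1$ the probability that $Z\geq C_1|V|\log_2R$ is at most $(eR^{-C_1})^{|V|}\leq eR^{-C_1}$. If $C_1$ is large enough in terms of $k$, then with positive probability this happens for no test plank. In that case $\Dm(\cA)\lesssim\log R$.
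\end{proof}

\end{document}
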